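\documentclass[11pt]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[numbers,square]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\RR{\mathbb R}
\newcommand\NN{\mathbb N}
\newcommand\cF{\mathcal F}
\newcommand\cL{\mathcal L}
\newcommand\cP{\mathcal P}
\newcommand\cW{\mathcal W}
\newcommand\x{\boldsymbol x}
\newcommand\y{\boldsymbol y}
\newcommand\X{\mathbf X}
\newcommand\Y{\mathbf Y}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of backward propagation of chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lauri\`ere and Tangpi on the rate at which the empirical measure of weakly interacting backward stochastic differential equations approaches its McKean-Vlasov limit in the $p$-Wasserstein distance.
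One argument covers every $p\in[1,2]$, every dimension and every admissible moment assumption.
It reduces the theorem to the known rate for independent samples by means of It\^o's formula for the square and the Efron-Stein inequality.
The proof bounds the second moment of the distance, and it also yields the convergence rate of the individual particles.
\end{abstract}

\maketitle

\section{Introduction}

Propagation of chaos goes back to Kac \cite{Kac}. It says that weakly interacting particles which are independent at the outset remain almost independent when there are many of them.
For diffusions with Lipschitz coefficients, the standard proof is the coupling described by Sznitman \cite{Sznitman}: each particle is compared with a copy of the limit process driven by the same noise.
The copies are independent, so the speed of convergence can be read off from estimates for empirical measures of independent samples, such as those of Fournier and Guillin \cite{FG}.

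Lauri\`ere and Tangpi \cite{LT} studied the same question for particles with prescribed terminal values, that is, for systems of backward stochastic differential equations (BSDEs).
Their main theorem \cite[Theorem 2]{LT} concerns generators that are Lipschitz continuous for the Wasserstein distance $\cW_p$, with $p\in[1,2]$.
It states that the expected cost $\cW_p^p$ between the empirical measure and its limit decays at the Fournier-Guillin rate.\footnote{All statement numbers from \cite{LT}, and all our comments on its proofs, refer to the version arXiv:1911.06835.}
The obstacle is a mismatch of exponents.
The elementary stability estimate for BSDEs is quadratic, so it calls for the \emph{second} moment of the sampling error, while \cite[Theorem 1]{FG} bounds the $p$-th moment.
Replacing $\cW_p$ by $\cW_2$ loses the rate.

Our proof keeps the quadratic estimate and removes the mismatch on the side of the independent sample.
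If $L^n$ is the empirical measure of $n$ independent variables with law $\mu$, and $X_0,X_1$ are two such variables, then for $p\le s\le 2p$,
\begin{equation}
\label{eq:intro}
	E\big[\cW_p^s(L^n,\mu)\big]^{p/s}\le E\big[\cW_p^p(L^n,\mu)\big]+n^{-(s-p)/s}E\big[|X_0-X_1|^s\big]^{p/s}.
\end{equation}
This follows in a few lines from the Efron-Stein inequality applied to $\cW_p^{s/2}$.
For a suitable $s\ge 2$, the last term is no larger in order than the Fournier-Guillin rate, and the theorem follows.
The argument needs no change of measure, no $L^p$ theory of BSDEs and no separate treatment of $p=1$.
The i.i.d.\ estimate of \cite{FG} is used as it stands, as in \cite{LT}. Some such input is unavoidable, since the theorem reduces to it when the generator vanishes.

An early rate of convergence for mean-field BSDEs is due to Buckdahn, Djehiche, Li and Peng \cite{BDLP}.
The proof in \cite{LT} uses Girsanov's theorem to reach an almost sure comparison between the interacting and the independent empirical measures. That comparison does not hold in general, as Example \ref{ex:pathwise} shows, and we do not use it.
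Papapantoleon, Saplaouras and Theodorakopoulos \cite{PST} apply quadratic estimates to much more general driving martingales, and obtain rates under integrability assumptions on the solution.
The coupling estimates of Gao, Hu and Wen \cite[Section 3]{GHW} treat more general forward-backward systems for $1<p<2$ and square integrable data. They work within the $L^p$ theory of \cite{BDHPS}, whose stability estimate requires $p>1$.
For $p=2$ our proof is the usual quadratic coupling, and we claim no novelty for that part.

Inequality \eqref{eq:intro} also has close relatives.
The idea of moving one sample point in an optimal plan and applying the Efron-Stein inequality comes from del Barrio and Loubes \cite{dBL} and del Barrio, Gonz\'alez-Sanz and Loubes \cite{dBGL}. They bound the variance of $\cW_p^p$ under moments of order $2p$.
We apply it to a fractional power of the cost, so that moments of order $s<2p$ suffice. Passing to powers is a familiar device in moment inequalities, see \cite{BBLM}.
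Dedecker and Merlev\`ede \cite[Section 5]{DM} bound higher moments of $\cW_p^p$ by reworking the dyadic argument of \cite{FG}.
Their bounds could replace \eqref{eq:intro} away from certain borderline exponents, at the price of a longer proof and several cases.
We have not found \eqref{eq:intro} itself in the literature.

Section \ref{sec:results} fixes the setting and states the results, and Section \ref{sec:proofs} contains the proofs.
The bound with the time supremum inside the expectation of the Wasserstein distance, the concentration inequalities and the PDE approximation of \cite{LT} are not considered here.

\section{Setting and main results}
\label{sec:results}

\subsection{Setting and notation}
Fix $T>0$ and $d,m,n\in\NN$.
Let $W^1,\dots,W^n$ be independent $d$-dimensional Brownian motions and let $(\cF_t)_{t\in[0,T]}$ be the completed filtration they generate.
Vectors and arrays carry the Euclidean norm $|\cdot|$.
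For a random variable $X$ we write $\cL(X)$ for its law and $\|X\|_s:=E[|X|^s]^{1/s}$.
The set of laws on $\RR^m$ with a finite moment of order $p$ is $\cP_p(\RR^m)$. On this set,
\[
	\cW_p^p(\mu,\nu):=\min_\pi\int|x-y|^p\,\pi(dx,dy),
\]
where $\pi$ runs over the couplings of $\mu$ and $\nu$.
For $\x\in(\RR^m)^n$ put $L^n(\x):=\frac1n\sum_{i=1}^n\delta_{x_i}$.
Pairing $x_i$ with $y_i$ shows that
\begin{equation}
\label{eq:pairing}
	\cW_p(L^n(\x),L^n(\y))\le \cW_2(L^n(\x),L^n(\y))\le n^{-1/2}|\x-\y|,\qquad p\in[1,2].
\end{equation}

Let $\Omega:=C([0,T],\RR^d)$. The data are a Borel function $G:\Omega\to\RR^m$ and a generator
\[
	F:[0,T]\times\Omega\times\RR^m\times\RR^{m\times d}\times\cP_2(\RR^m)\to\RR^m
\]
which is progressively measurable in $(t,\omega)$.
Each particle evaluates the data along its own Brownian path, so we set $G^i:=G(W^i)$ and $F^i_t(y,z,\mu):=F(t,W^i,y,z,\mu)$.
The particle system $\Y:=(Y^{1,n},\dots,Y^{n,n})$ is defined by
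\begin{equation}
\label{eq:system}
	Y^{i,n}_t=G^i+\int_t^TF^i_u\big(Y^{i,n}_u,Z^{i,i,n}_u,L^n(\Y_u)\big)\,du-\sum_{j=1}^n\int_t^TZ^{i,j,n}_u\,dW^j_u,
\end{equation}
and the limit particles $\tilde\Y:=(Y^1,\dots,Y^n)$ by the McKean-Vlasov equations
\begin{equation}
\label{eq:MKV}
	Y^i_t=G^i+\int_t^TF^i_u\big(Y^i_u,Z^i_u,\cL(Y^i_u)\big)\,du-\int_t^TZ^i_u\,dW^i_u.
\end{equation}
For $p\in[1,2]$, the assumption on the generator is that of \cite{LT}.
\begin{itemize}
\item[(Lip$_p$)] There is $L_F\ge0$ such that, for all values of the arguments,
\begin{align*}
	|F(t,\omega,y,z,\mu)-F(t,\omega,y',z',\mu')|&\le L_F\big(|y-y'|+|z-z'|+\cW_p(\mu,\mu')\big),\\
	|F(t,\omega,y,z,\mu)|&\le L_F\big(1+|y|+|z|+\cW_p(\mu,\delta_0)\big).
\end{align*}
\end{itemize}

\begin{remark}
\label{rem:existence}
Call a pair $(U,V)$ square integrable if $U$ is continuous and adapted, $V$ is progressive, and $E[\sup_t|U_t|^2+\int_0^T|V_t|^2dt]<\infty$.
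Under (Lip$_p$) and $\|G^1\|_2<\infty$, both equations are known to have a unique square integrable solution.
For \eqref{eq:system} this is the theorem of Pardoux and Peng \cite{PP}, since by \eqref{eq:pairing} the system is a BSDE in $\RR^{mn}$ with a Lipschitz generator.
For \eqref{eq:MKV} see \cite[Theorem 4.23]{CD}.
The solution of \eqref{eq:MKV} is a functional of $W^i$ that does not depend on $i$, so $Y^1,\dots,Y^n$ are i.i.d.
We write $\mu_t:=\cL(Y^i_t)$.
\end{remark}

\subsection{Convergence of empirical distributions}
\label{sec:empirical}
For $q>p$ define the rate
\[
	r_{n,m,q,p}:=n^{-(q-p)/q}+
	\begin{cases}
		n^{-1/2}&\text{if }p>m/2,\\
		n^{-1/2}\log(1+n)&\text{if }p=m/2,\\
		n^{-p/m}&\text{if }p<m/2.
	\end{cases}
\]
It is nonincreasing in $q$ and at least $\frac12n^{-1/2}$.
The critical exponent is $q_*:=2p$ if $p\ge m/2$, and $q_*:=mp/(m-p)$ if $p<m/2$.

\begin{theorem}
\label{thm:main}
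Let $p\in[1,2]$, and let $k\ge2$ with $k>p$. Suppose that $F$ satisfies \emph{(Lip$_p$)} and that $E[|G^1|^k]<\infty$.
Then for all $q\in(p,k)$, $n\in\NN$ and $t\in[0,T]$,
\begin{equation}
\label{eq:main}
	E\big[\cW_p^p(L^n(\Y_t),\mu_t)\big]\le E\big[\cW_p^2(L^n(\Y_t),\mu_t)\big]^{p/2}\le C\,r_{n,m,q,p}.
\end{equation}
If $k\ne q_*$, the constant $C$ depends only on $T,m,L_F,p,k$ and $E[|G^1|^k]$, and $q=k$ is allowed as well.
If $k=q_*$, it depends in addition on $q$.
\end{theorem}

The inequality between the outer terms is \cite[Theorem 2]{LT}, here with no value of $q\in(p,k)$ excluded.

\begin{remark}
The statement in \cite{LT} does not list $q$ among the parameters of $C$. When $k=q_*$, this dependence cannot be dropped in general, because of a known property of independent samples \cite{dBGM}.
Take $m=p=1$, $k=2$ and $F=0$. Let $G^1\ge0$ have tail $H(x):=P(G^1>x)=(x\log x)^{-2}$ for large $x$, so that $\|G^1\|_2<\infty$.
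If $H_n$ is the empirical tail of $G^1,\dots,G^n$, then $\cW_1(L^n(\Y_T),\mu_T)=\int|H_n-H|\,dx$. The central limit theorem and Fatou's lemma give
\[
	\liminf_{n\to\infty}\sqrt n\,E\big[\cW_1(L^n(\Y_T),\mu_T)\big]\ge\sqrt{2/\pi}\int\sqrt{H(1-H)}\,dx=\infty.
\]
A constant independent of $q$ would instead give the bound $2Cn^{-1/2}$ as $q\uparrow2$.
\end{remark}

\begin{example}
\label{ex:pathwise}
The proof in \cite{LT} rests on its Lemma 17, which asserts that
$\cW_p(L^n(\Y_t),\mu_t)\le C\,\cW_p(L^n(\tilde\Y_t),\mu_t)$ almost surely for each $t$.
Take $m=d=1$, $G^i=W^i_T$ and $F(\mu)=|\int x\,\mu(dx)|$.
Then $Y^i=W^i$, so the right-hand side vanishes at $t=0$.
On the other hand, with $\bar Y:=\frac1n\sum_iY^{i,n}$,
\[
	Y^{i,n}_0=E\Big[\int_0^T|\bar Y_u|\,du\Big]>0,
\]
because $\bar Y$ is continuous and $\bar Y_T\neq0$ almost surely. Hence the left-hand side is positive.
The error at time $t$ has to be compared with the sampling errors at later times, as in \eqref{eq:coupling} below.
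\end{example}

\subsection{Convergence of the particles}
\label{sec:particles}
The second moment in \eqref{eq:main} is what is needed to follow a single particle.

\begin{theorem}
\label{thm:process}
Under the assumptions of Theorem \ref{thm:main}, for all $i\le n$,
\[
	E\Big[\sup_{t\in[0,T]}|Y^{i,n}_t-Y^i_t|^2\Big]+\sum_{j=1}^nE\Big[\int_0^T|Z^{i,j,n}_t-\delta_{ij}Z^i_t|^2\,dt\Big]\le C\,r_{n,m,q,p}^{2/p}.
\]
The range of $q$ and the dependence of $C$ are as in Theorem \ref{thm:main}.
\end{theorem}

Since (Lip$_p$) implies (Lip$_2$), the case $p=2$ contains \cite[Theorem 8]{LT}.
For $p=m=1$ and $k>2$, the bound is of order $1/n$.

\section{Proofs}
\label{sec:proofs}

We quote two results about independent random variables.
Let $X_0,X_1,\dots,X_n$ be i.i.d.\ in $\RR^m$ with law $\mu$. Put $\X:=(X_1,\dots,X_n)$, and let $\X^{(i)}$ be $\X$ with $X_i$ replaced by $X_0$.

The \emph{Efron-Stein inequality} \cite[Theorem 3.1]{BLM} states that if $g(\X)$ is real and square integrable, then
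\begin{equation}
\label{eq:ES}
	\Var(g(\X))\le\sum_{i=1}^nE\Big[\big(g(\X^{(i)})-g(\X)\big)_+^2\Big].
\end{equation}
It is usually written with a different independent copy for each $i$, which does not change any of the expectations.

Call $\ell>p$ \emph{regular} if $\ell\ne q_*$ and, in case $p<m/2$, also $\ell\neq m/(m-p)$.\footnote{For $p<m/2$, the value excluded in \cite{FG} is $m/(m-p)$, whereas the two terms of the rate balance at $q_*$. We avoid both.}
The \emph{Fournier-Guillin estimate} \cite[Theorem 1]{FG} states that for regular $\ell$,
\begin{equation}
\label{eq:FG}
	E\big[\cW_p^p(L^n(\X),\mu)\big]\le C_{m,p,\ell}\,\|X_1\|_\ell^p\;r_{n,m,\ell,p}.
\end{equation}

\subsection{Proofs for Subsection \ref{sec:empirical}}
The first lemma is the classical quadratic estimate for BSDEs, see \cite{PP,EPQ}.
Its constant does not depend on the dimension of the equation.

\begin{lemma}
\label{lem:energy}
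Let $(U,V)$ be a square integrable pair, of any finite dimension, such that
\[
	U_t=\xi+\int_t^Tf_u\,du-\sum_{j=1}^n\int_t^TV^j_u\,dW^j_u,\qquad |f_u|\le K\big(|U_u|+|V_u|+h_u\big),
\]
where $f$ and $h\ge0$ are progressive and $E[\int_0^Th_u^2\,du]<\infty$. Then, with $\beta:=2K+3K^2$,
\[
	|U_t|^2+\frac12E\Big[\int_t^T|V_u|^2\,du\Bigm|\cF_t\Big]\le e^{\beta T}E\Big[|\xi|^2+\int_t^Th_u^2\,du\Bigm|\cF_t\Big].
\]
\end{lemma}

\begin{proof}
Apply It\^o's formula to $e^{\beta u}|U_u|^2$.
The stochastic integral is a martingale because $(U,V)$ is square integrable, so
\[
	e^{\beta t}|U_t|^2=E\Big[e^{\beta T}|\xi|^2+\int_t^Te^{\beta u}\big(2U_u\cdot f_u-\beta|U_u|^2-|V_u|^2\big)\,du\Bigm|\cF_t\Big].
\]
By Young's inequality, $2U_u\cdot f_u\le\beta|U_u|^2+\frac12|V_u|^2+h_u^2$, and the claim follows.
\end{proof}

The second lemma is inequality \eqref{eq:intro}.

\begin{lemma}
\label{lem:moments}
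If $1\le p\le s\le2p$ and $\mu\in\cP_s(\RR^m)$, then
\[
	\big\|\cW_p(L^n(\X),\mu)\big\|_s^p\le E\big[\cW_p^p(L^n(\X),\mu)\big]+n^{-(s-p)/s}\|X_0-X_1\|_s^p.
\]
\end{lemma}

\begin{proof}
Put $c(\x):=\cW_p^p(L^n(\x),\mu)$ and $g:=c^\theta$, where $\theta:=s/(2p)\in[\frac12,1]$.
The product coupling gives $c(\x)\le\frac1n\sum_i\int|x_i-y|^p\mu(dy)$, so $g(\X)$ is square integrable.

Fix $x_0,x_1,\dots,x_n$.
By conditioning on the first coordinate, write an optimal coupling of $L^n(\x)$ and $\mu$ as $\frac1n\sum_i\delta_{x_i}\otimes\pi_i$. The $\pi_i$ are probability measures with $\frac1n\sum_i\pi_i=\mu$.
Changing $\delta_{x_i}$ to $\delta_{x_0}$ in the $i$-th term produces a coupling of $L^n(\x^{(i)})$ and $\mu$. Therefore
\[
	c(\x^{(i)})\le c(\x)+\frac1n\int|x_0-y|^p\,\pi_i(dy).
\]
Since $a\mapsto a^\theta$ is subadditive and $a\mapsto a^{2\theta}$ is convex,
\[
	\big(g(\x^{(i)})-g(\x)\big)_+^2\le\Big(\frac1n\int|x_0-y|^p\,\pi_i(dy)\Big)^{2\theta}\le n^{-s/p}\int|x_0-y|^s\,\pi_i(dy).
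\]
When we sum over $i$, the optimal coupling disappears:
\[
	\sum_{i=1}^n\big(g(\x^{(i)})-g(\x)\big)_+^2\le n^{1-s/p}\int|x_0-y|^s\,\mu(dy).
\]
By \eqref{eq:ES} and the concavity of $a\mapsto a^\theta$, we obtain
\[
	E\big[c(\X)^{s/p}\big]=E[g(\X)]^2+\Var(g(\X))\le E[c(\X)]^{s/p}+n^{1-s/p}\|X_0-X_1\|_s^s.
\]
Raise this to the power $p/s\le1$ and use subadditivity once more.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first inequality in \eqref{eq:main} is Jensen's. For the second, put
\[
	D_t:=\cW_p(L^n(\Y_t),\mu_t),\qquad\tilde D_t:=\cW_p(L^n(\tilde\Y_t),\mu_t).
\]
Below, $C$ may change from line to line and depends only on the parameters listed in the theorem.

\emph{Step 1: moments of the limit.}
By the growth bound in (Lip$_p$), Lemma \ref{lem:energy} applies to $(Y^1,Z^1)$ with $h_u=1+\|Y^1_u\|_2$. It gives
\[
	|Y^1_t|^2\le C\Big(1+E\big[|G^1|^2\bigm|\cF_t\big]+\int_t^T\|Y^1_u\|_2^2\,du\Big).
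\]
Taking expectations and using Gronwall's lemma, we see that the integral is at most $C$.
Raising the inequality to the power $k/2\ge1$ and using the conditional Jensen inequality then yields
\begin{equation}
\label{eq:momentY}
	\sup_{t\in[0,T]}\|Y^1_t\|_k\le C.
\end{equation}

\emph{Step 2: coupling.}
Set $U:=n^{-1/2}(\Y-\tilde\Y)$ and $V:=n^{-1/2}(Z^{i,j,n}-\delta_{ij}Z^i)_{i,j\le n}$.
By \eqref{eq:pairing} and the triangle inequality,
\begin{equation}
\label{eq:triangle}
	D_t\le|U_t|+\tilde D_t.
\end{equation}
Subtracting \eqref{eq:MKV} from \eqref{eq:system} shows that $(U,V)$ solves a BSDE in $\RR^{mn}$ with terminal value $0$. By (Lip$_p$), the components of its drift satisfy $|f^i_u|\le L_F(|U^i_u|+|V^{i,i}_u|+n^{-1/2}D_u)$.
Minkowski's inequality in $\RR^n$ and \eqref{eq:triangle} give
\[
	|f_u|\le L_F\big(|U_u|+|V_u|+D_u\big)\le2L_F\big(|U_u|+|V_u|+\tilde D_u\big).
\]
Lemma \ref{lem:energy} with $h=\tilde D$ bounds $E[|U_t|^2]$ by $C\int_t^TE[\tilde D_u^2]\,du$. Using \eqref{eq:triangle} again,
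\begin{equation}
\label{eq:coupling}
	\|D_t\|_2\le\|\tilde D_t\|_2+C\Big(\int_t^T\|\tilde D_u\|_2^2\,du\Big)^{1/2}\le C\sup_{u\in[0,T]}\|\tilde D_u\|_2.
\end{equation}

\emph{Step 3: the sampling error.}
Let $s:=\min(k,2p)$, so that $p\le2\le s\le2p$.
Choose a regular $\ell\in[q,k]$.
If $k\ne q_*$ we take $\ell=k$, which is regular because $m/(m-p)<2\le k$ whenever $p<m/2$.
The variables $Y^1_u,\dots,Y^n_u$ are i.i.d.\ with law $\mu_u$. Lemma \ref{lem:moments}, \eqref{eq:FG} and \eqref{eq:momentY} thus give, for every $u\in[0,T]$,
\[
	\|\tilde D_u\|_2^p\le\|\tilde D_u\|_s^p\le C\big(r_{n,m,\ell,p}+n^{-(s-p)/s}\big).
\]
Here $r_{n,m,\ell,p}\le r_{n,m,q,p}$. The term $n^{-(s-p)/s}$ equals either $n^{-1/2}$ or $n^{-(k-p)/k}$, so it is at most $2r_{n,m,q,p}$.
Together with \eqref{eq:coupling}, this proves $\|D_t\|_2^p\le Cr_{n,m,q,p}$.
\end{proof}

\subsection{Proof for Subsection \ref{sec:particles}}

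\begin{proof}[Proof of Theorem \ref{thm:process}]
Fix $i$, and now let $U:=Y^{i,n}-Y^i$ and $V:=(Z^{i,j,n}-\delta_{ij}Z^i)_{j\le n}$.
This pair solves a BSDE with terminal value $0$ and a drift satisfying $|f_u|\le L_F(|U_u|+|V_u|+D_u)$.
Lemma \ref{lem:energy} with $h=D$ and Theorem \ref{thm:main} give
\[
	\sup_{t\in[0,T]}E\big[|U_t|^2\big]+E\Big[\int_0^T|V_u|^2\,du\Big]\le C\int_0^TE[D_u^2]\,du\le Cr_{n,m,q,p}^{2/p}.
\]
Consequently $E[\int_0^T|f_u|^2\,du]\le Cr_{n,m,q,p}^{2/p}$ as well.
Finally, $|U_t|\le E[\int_0^T|f_u|\,du\mid\cF_t]$, so Doob's inequality yields $E[\sup_t|U_t|^2]\le4TE[\int_0^T|f_u|^2\,du]$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBLM}
S.~Boucheron, O.~Bousquet, G.~Lugosi and P.~Massart.
Moment inequalities for functions of independent random variables.
\emph{Ann. Probab.} 33 (2005), 514--560.

\bibitem{BLM}
S.~Boucheron, G.~Lugosi and P.~Massart.
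\emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}.
Oxford University Press, 2013.

\bibitem{BDHPS}
Ph.~Briand, B.~Delyon, Y.~Hu, E.~Pardoux and L.~Stoica.
$L^p$ solutions of backward stochastic differential equations.
\emph{Stochastic Process. Appl.} 108 (2003), 109--129.

\bibitem{BDLP}
R.~Buckdahn, B.~Djehiche, J.~Li and S.~Peng.
Mean-field backward stochastic differential equations: a limit approach.
\emph{Ann. Probab.} 37 (2009), 1524--1565.

\bibitem{CD}
R.~Carmona and F.~Delarue.
\emph{Probabilistic Theory of Mean Field Games with Applications I}.
Springer, 2018.

\bibitem{DM}
J.~Dedecker and F.~Merlev\`ede.
Behavior of the empirical Wasserstein distance in $\RR^d$ under moment conditions.
\emph{Electron. J. Probab.} 24 (2019), no.~6, 1--32.

\bibitem{dBGM}
E.~del Barrio, E.~Gin\'e and C.~Matr\'an.
Central limit theorems for the Wasserstein distance between the empirical and the true distributions.
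\emph{Ann. Probab.} 27 (1999), 1009--1071.

\bibitem{dBGL}
E.~del Barrio, A.~Gonz\'alez-Sanz and J.-M.~Loubes.
Central limit theorems for general transportation costs.
arXiv:2102.06379, 2021.

\bibitem{dBL}
E.~del Barrio and J.-M.~Loubes.
Central limit theorems for empirical transportation cost in general dimension.
\emph{Ann. Probab.} 47 (2019), 926--951.

\bibitem{EPQ}
N.~El Karoui, S.~Peng and M.~C.~Quenez.
Backward stochastic differential equations in finance.
\emph{Math. Finance} 7 (1997), 1--71.

\bibitem{FG}
N.~Fournier and A.~Guillin.
On the rate of convergence in Wasserstein distance of the empirical measure.
\emph{Probab. Theory Related Fields} 162 (2015), 707--738.

\bibitem{GHW}
S.~Gao, Y.~Hu and J.~Wen.
Sharp propagation of chaos for mean-field backward stochastic differential equations.
arXiv:2609.15798, 2026.

\bibitem{Kac}
M.~Kac.
Foundations of kinetic theory.
In \emph{Proceedings of the Third Berkeley Symposium on Mathematical Statistics and Probability}, vol.~III, 171--197, 1956.

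\bibitem{LT}
M.~Lauri\`ere and L.~Tangpi.
Backward propagation of chaos.
arXiv:1911.06835, 2019. Published in \emph{Electron. J. Probab.} 27 (2022), 1--30.

\bibitem{PST}
A.~Papapantoleon, A.~Saplaouras and S.~Theodorakopoulos.
Existence, uniqueness and propagation of chaos for general McKean-Vlasov and mean-field BSDEs.
arXiv:2408.13758, 2024.

\bibitem{PP}
E.~Pardoux and S.~Peng.
Adapted solution of a backward stochastic differential equation.
\emph{Systems Control Lett.} 14 (1990), 55--61.

\bibitem{Sznitman}
A.-S.~Sznitman.
Topics in propagation of chaos.
In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX, 1989}, Lecture Notes in Math. 1464, 165--251. Springer, 1991.

\end{thebibliography}

\end{document}
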